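# A single Galerkin limit for a freely deforming beam in viscous fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kampschulte, Schwarzacher and Sperone proved that an undamped nonlinear beam, free to move in both coordinate directions and coupled to one or two incompressible Navier–Stokes fluids, has weak solutions until it touches a wall. We give a short proof of both of their theorems. It uses one ordinary differential equation and one limit. The main device is to realize any velocity of the beam as the trace of a sum of two shear flows.

## 1. Introduction

**Previous results.** Weak solutions for thin structures that move in one prescribed direction were constructed in [3–7]. Kampschulte, Schwarzacher and Sperone [1, Theorems 2.2 and 2.3] treated a purely elastic beam with large displacements in both directions, for arbitrary finite-energy data. Related results for vector displacements assume Lipschitz control of the motion [8], use structural damping [9], or concern local strong solutions [10]. I know of no other proof of the theorems of [1].

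The proof in [1] starts from the two-scale minimizing-movement scheme of [2], with higher-order regularizations and discrete flow maps. It takes three successive limits, and a fourth to remove one fluid. It builds a universal Bogovskij operator and an auxiliary pressure. Compactness comes from four applications of the generalized Aubin–Lions theorem of [3].

**What is new.** The contribution is a proof that needs none of this machinery. It rests on three observations.

1. The beam is a graph in two different directions. Two shear flows therefore give an explicit solenoidal extension of any beam velocity, with no loss of derivatives.
2. These extensions can serve as Galerkin modes. Fixed modes $w$ alone leave an obstacle, because the elastic force tested with $w\circ\eta_n$ is quadratic in the weakly convergent $\eta_n''$. The shear modes have prescribed traces, which removes it.
3. A velocity pair is determined by its momenta against fixed smooth solenoidal fields. This gives weak convergence at every time, and Rellich's theorem then gives strong convergence.

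One and two fluids are treated together, and the one-fluid problem needs no artificial upper wall in its statement.

**Credit and tools.** Transporting the density by a Galerkin velocity is classical for inhomogeneous fluids; see [12]. The compactness argument follows the pattern of Hopf [11]. Stream functions are used for beam problems in [13]. The dilation in Section 6 adapts a device from [4]. Splitting a test function into an extension and a part with zero trace is standard [1, 7].

We use textbook facts about Sobolev and BV functions and about differential calculus in Banach spaces. For one fluid we also use the following form of Korn's inequality [14], where $Du$ is the symmetric gradient.

> If a bounded domain $G\subset\mathbb R^2$ is star-shaped with respect to a disc $B$, then $\|\nabla u\|_{L^2(G)}\le C(\|Du\|_{L^2(G)}+\|\nabla u\|_{L^2(B)})$ for $u\in H^1(G)$. The constant depends only on an upper bound for $\operatorname{diam}G/\operatorname{diam}B$.

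## 2. The theorem

Write $I=(0,\ell)$, $\iota(x)=(x,0)$, $z=(x,y)$, $(a,b)^\perp=(-b,a)$ and $\nabla^\perp\psi=(\nabla\psi)^\perp$. A prime denotes $\partial_x$. The container is $\Omega=I\times(-\ell/2,L)$ and the beam has density $\rho_s>0$. There are two cases.

- **Two fluids:** $\rho_\pm,\mu_\pm>0$ and $L=\ell/2$.
- **One fluid:** $\rho_-,\mu_->0$, $\rho_+=\mu_+=0$ and $L=\infty$.

Fix $c_1,c_2,\lambda_0>0$ and $\alpha>1$. A *configuration* is a curve $\eta\in\iota+H^2_0(I;\mathbb R^2)$ with finite energy
$$
\mathcal E(\eta)=\int_I \frac{c_1}2(\eta_1'-1)^2+|\eta_1'|^{-2\alpha}+\frac{\lambda_0}2(\eta_1'')^2+\frac{c_2}2(\eta_2'')^2\,dx .
$$
As observed in [1], the bound $\mathcal E(\eta)\le R$ implies
$$
\|\eta\|_{H^2}+\|\eta\|_{C^1}\le C_R,\qquad \eta_1'\ge c_R>0. \tag{1}
$$
The first bound is immediate. For the second, $\eta_1'(0)=1$, and as long as $\eta_1'$ stays positive the variation of $(\eta_1')^{1-\alpha}$ is at most $(\alpha-1)\|\eta_1''\|_{L^2}\||\eta_1'|^{-\alpha}\|_{L^2}$.

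The derivative of the energy is
$$
\mathcal E'(\eta)\xi=\int_I\big[c_1(\eta_1'-1)-2\alpha(\eta_1')^{-2\alpha-1}\big]\xi_1'+\lambda_0\eta_1''\xi_1''+c_2\eta_2''\xi_2''\,dx .
$$

By (1), the beam is the graph of the $C^1$ function $h=\eta_2\circ\eta_1^{-1}$. It is *contact-free* if $-\ell/2<h<L$. Put
$$
\Omega_\eta^\pm=\{z\in\Omega:\ \pm(y-h(x))>0\},
$$
and let $\rho_\eta,\mu_\eta$ equal $\rho_\pm,\mu_\pm$ on these sets. The *fluid domains* are those $\Omega^\pm_\eta$ with $\rho_\pm>0$. For pairs in $L^2(\Omega)\times L^2(I)$ set
$$
\langle(u,v),(q,\xi)\rangle_\eta=\int_\Omega\rho_\eta\,u\cdot q+\rho_s\int_Iv\cdot\xi,\qquad |U|_\eta^2=\langle U,U\rangle_\eta .
$$
This is an inner product on the space $\mathbb H_\eta$ of pairs whose first component vanishes outside the fluid domains.

A pair $(q,\xi)$ is *coupled* to $\eta$ if, in each fluid domain, $q$ is a solenoidal $H^1$ field that vanishes on $\partial\Omega$ and has trace $q\circ\eta=\xi$. A pair $(u,v)\in\mathbb H_\eta$ is *compatible* if, for each fluid domain,
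$$
\int_{\Omega_\eta^\pm}u\cdot\nabla p=\mp\int_I(p\circ\eta)\,v\cdot\eta'^\perp\qquad\text{for all }p\in C^1(\mathbb R^2). \tag{2}
$$
This expresses incompressibility and the matching of normal velocities. Coupled pairs satisfy (2) by the divergence theorem.

Given a motion $\eta(t)$ on $[0,T]$, let
$$
X=L^2(0,T;H^2_0(I))\cap H^1(0,T;L^2(I)).
$$
A *test pair* is a pair $Q=(q,\xi)$ such that:

- $\xi\in X$ and $q\in L^\infty(0,T;L^2)$;
- $\nabla q$ and $\partial_tq$ are square integrable in each space-time fluid domain;
- $Q(t)$ is coupled to $\eta(t)$ for a.e. $t$.

The time derivatives ensure that $Q(t)$ is defined for every $t$. For $U=(u,\partial_t\eta)$ and data $\eta_0,U_0,f$, define
$$
\begin{aligned}
\mathcal R(Q)&=\langle U,\partial_tQ\rangle_\eta+\int_\Omega\big(\rho_\eta\,u\otimes u:\nabla q-2\mu_\eta Du:Dq+\rho_\eta f\cdot q\big)-\mathcal E'(\eta)\xi,\\
\Lambda_T(Q)&=\langle U(T),Q(T)\rangle_{\eta(T)}-\langle U_0,Q(0)\rangle_{\eta_0}-\int_0^T\mathcal R(Q)\,dt .
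\end{aligned}
$$

**Theorem.** *In either case, let $\eta_0$ be a contact-free configuration, let $U_0\in\mathbb H_{\eta_0}$, and let $f\in L^2((0,T)\times\Omega)$ for all finite $T$. There are $T^*\in(0,\infty]$ and $(u,\eta)$ such that the following hold for every $T<T^*$.*

1. *$\eta\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$, and each $\eta(t)$ is a contact-free configuration. The gradient $\nabla u$ is square integrable in each space-time fluid domain. The pair $U=(u,\partial_t\eta)$ is coupled to $\eta$ for a.e. $t$.*
2. *$U$ is weakly continuous in $L^2(\Omega)\times L^2(I)$, and $\eta(0)=\eta_0$. The value $U(0)$ is the orthogonal projection of $U_0$ onto the compatible pairs. In particular $U(0)=U_0$ for compatible data.*
3. *$\Lambda_T(Q)=0$ for every test pair $Q$ on $[0,T]$.*
4. *With $E_0=\frac12|U_0|_{\eta_0}^2+\mathcal E(\eta_0)$,*
$$
\tfrac12|U(T)|^2_{\eta(T)}+\mathcal E(\eta(T))+2\int_0^T\!\!\int_\Omega\mu_\eta|Du|^2\le E_0+\int_0^T\!\!\int_\Omega\rho_\eta f\cdot u. \tag{3}
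$$

*If $T^*<\infty$, then as $t\uparrow T^*$ the curve $\eta(t)$ converges in $C^1$ to a configuration that touches a horizontal wall.*

Our test class contains that of [1], and differentiating assertion 3 in $T$ gives the identity in [1, Definition 2.1]. Section 7 records some misprints in the formulas of [1].

## 3. Two lemmas

We first construct the solution for $t\le1$. Choose contact-free configurations $\eta_{0,n}\in\iota+C_c^\infty(I)$ with $\eta_{0,n}\to\eta_0$ in $H^2$. Choose $f_n\in C_c^\infty$ with $f_n\to f$ in $L^2((0,1)\times\Omega)$. Then
$$
E_{0,n}:=\tfrac12|U_0|^2_{\eta_{0,n}}+\mathcal E(\eta_{0,n})\to E_0 .
$$
Fix
$$
R=3\sup_n\big(E_{0,n}+\tfrac12\max(\rho_+,\rho_-)\|f_n\|_{L^2}^2\big).
$$
For one fluid, replace $L=\infty$ by $L=C_R+1$. This changes no fluid domain of a configuration with energy at most $R$. From now on $\Omega$ is a bounded rectangle.

### Extension by two shear flows

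Let $d_1=(1,0)$ and $d_2=(1,\kappa)$, where $\kappa=c_R/(2C_R)$. By (1),
$$
d_k\cdot\eta'\ge c_R/2\quad(k=1,2)\qquad\text{whenever }\mathcal E(\eta)\le R. \tag{4}
$$
Outside $I$, extend curves by $\iota$ and fields $\xi\in H_0^2(I)$ by zero. If $d_k\cdot\eta'>0$, then $s_k=d_k\cdot\eta$ is a $C^1$ diffeomorphism of $\mathbb R$. Write $\xi=g_1d_1^\perp+g_2d_2^\perp$ and define
$$
G_k=g_k\circ s_k^{-1},\qquad \Psi_\eta\xi(z)=\sum_{k=1}^2\int_0^{d_k\cdot z}G_k(s)\,ds .
$$
The field $\nabla^\perp\Psi_\eta\xi(z)=\sum_kG_k(d_k\cdot z)\,d_k^\perp$ is a sum of two shear flows, and it equals $\xi(x)$ at $z=\eta(x)$. Differentiating along the beam gives
$$
\Psi_\eta\xi(\eta(x))=\int_0^x\xi\cdot\eta'^\perp .
$$
Hence, for smooth $\varphi$,
$$
\nabla^\perp(\varphi\,\Psi_\eta\xi)\circ\eta=\varphi(\eta)\,\xi+\Big(\int_0^x\xi\cdot\eta'^\perp\Big)\nabla^\perp\varphi(\eta). \tag{5}
$$
The *flux* of $\xi$ is $\Phi_\eta\xi=\int_I\xi\cdot\eta'^\perp=\Psi_\eta\xi(\ell,0)$.

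**Lemma 1.** *Suppose that $\mathcal E(\eta(t))\le R$ and $\frac{\rho_s}2\|\partial_t\eta(t)\|_{L^2}^2\le R$ on $[0,T]$.*

*(a) For $\xi\in X$, the function $\Psi=\Psi_{\eta(t)}\xi(t)$ satisfies, for a.e. $t$,*
$$
\|\Psi\|_{C^2(\bar\Omega)}+\|\partial_t\Psi\|_{C^{1/2}(\bar\Omega)}+\|\nabla\partial_t\Psi\|_{L^2(\Omega)}\le CN,\qquad N:=\|\xi\|_{H^2}+\|\partial_t\xi\|_{L^2}.
$$
*The constant is uniform over all such $\eta$. In particular, $\Phi_\eta:X\to H^1(0,T)$ is uniformly bounded.*

*(b) If $\eta$ is contact-free on $[0,T]$, there is a bounded linear map $S$ from $X_0=\{\xi\in X:\Phi_\eta\xi\equiv0\}$ to $H^1((0,T)\times\Omega)$ such that $(S\xi,\xi)$ is a test pair.*

*Proof.* (a) The chain rule gives
$$
G_k'=\frac{g_k'}{s_k'}\circ s_k^{-1},\qquad \partial_tG_k=\Big(\partial_tg_k-\frac{g_k'}{s_k'}\,\partial_ts_k\Big)\circ s_k^{-1}. \tag{6}
$$
To justify the second formula, mollify $\eta$ and $\xi$ in time, which preserves the lower bound in (4). Since $H^2(I)\subset C^1(\bar I)$, we obtain $\|G_k\|_{C^1(\mathbb R)}+\|\partial_tG_k\|_{L^2(\mathbb R)}\le CN$. This proves (a).

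(b) The quotient $h/(x(\ell-x))$ is bounded, because $h$ is uniformly Lipschitz and vanishes at both ends. Choose $\gamma\in C_c^\infty(\mathbb R)$ equal to $1$ near the closure of its range. Choose $\beta\in C_c^\infty(-\ell/2,L)$ equal to $1$ near the range of $h$. Set
$$
\chi(x,y)=\beta(y)\,\gamma\Big(\frac y{x(\ell-x)}\Big),\qquad S\xi=\nabla^\perp(\chi\Psi).
$$
The cutoff $\chi$ equals $1$ near each interior point of the beam. It vanishes near each point of $\partial\Omega$ except the two ends $(0,0)$ and $(\ell,0)$. Let $r$ be the distance to these ends. On the support of $\chi$ we have $r\le Cx(\ell-x)$, so $|\nabla^k\chi|\le Cr^{-k}$ for $k\le2$.

At both ends $\xi=0$, and the flux is zero. So $\Psi$, $\nabla\Psi$ and $\partial_t\Psi$ vanish there. By (a),
$$
|\Psi|\le CNr^2,\qquad|\nabla\Psi|\le CNr,\qquad|\partial_t\Psi|\le CNr^{1/2}.
$$
Therefore
$$
|S\xi|+|\nabla S\xi|\le CN,\qquad |\partial_tS\xi|\le C|\nabla\partial_t\Psi|+CNr^{-1/2}.
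$$
As $r^{-1/2}\in L^2(\Omega)$, the map $S$ is bounded. The field $S\xi$ is solenoidal, vanishes on $\partial\Omega$, and has trace $\xi$. ∎

### Momenta determine the velocity

**Lemma 2.** *Let $\eta$ be a contact-free configuration and let $U=(u,v)\in\mathbb H_\eta$ be compatible. Suppose that $\langle U,(w,w\circ\eta)\rangle_\eta=0$ for all $w=\nabla^\perp\varphi$ with $\varphi\in C_c^\infty(\Omega)$. Then $U=0$.*

*Proof.* The hypothesis says that the finite vector measure $\rho_\eta u\,dz+\rho_s\eta_\#(v\,dx)$ is curl-free in the rectangle $\Omega$. By Poincaré's lemma it equals $\nabla p$ for some $p\in BV(\Omega)$.

Let $p_\pm$ be the restrictions of $p$ to the Lipschitz domains $\Omega^\pm_\eta$. Comparing the parts of the measure off and on the beam gives
$$
\nabla p_\pm=\rho_\pm u,\qquad \rho_sv=\big((p_+-p_-)\circ\eta\big)\,\eta'^\perp .
$$
In particular $p_\pm\in H^1(\Omega_\eta^\pm)$. For one fluid $p_+$ is constant, and we normalize it to zero. By density we may use $p_\pm$ in (2). This gives
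$$
\int_\Omega\rho_\eta|u|^2=\int_I\big((p_--p_+)\circ\eta\big)\,v\cdot\eta'^\perp=-\rho_s\int_I|v|^2 .
$$
Hence $U=0$. ∎

## 4. The Galerkin system

Fix two sequences.

- The functions $\varphi_i\in C_c^\infty(\Omega)$ are dense in $C_c^\infty(\Omega)$ for the $C^3$ norm. For each compact subset of $\Omega$, some $\varphi_i$ equals $1$ near it.
- The fields $\zeta_l\in C_c^\infty(I;\mathbb R^2)$ are dense in $H^2_0$. The first is $\zeta_1=(0,\theta)$ with $0\le\theta\not\equiv0$.

Enumerate all the fields
$$
\nabla^\perp\varphi_i\qquad\text{and}\qquad\nabla^\perp(\varphi_i\,\Psi_\eta\zeta_l)
$$
as $w_1[\eta],w_2[\eta],\dots$, and put $W_j=(w_j[\eta],\,w_j[\eta]\circ\eta)$. They need not be linearly independent.

For fixed $n$ we seek $\eta(t)$ and $a(t)\in\mathbb R^n$ such that, with $U=(u,v)=\sum_{j\le n}a_jW_j$,
$$
\begin{gathered}
\partial_t\eta=v,\\
\frac{\dot a_j}n+\langle\partial_tU,W_j\rangle_\eta+\int_\Omega\Big(\rho_\eta(u\cdot\nabla u-f_n)\cdot w_j+2\mu_\eta Du:Dw_j\Big)+\mathcal E'(\eta)(w_j\circ\eta)=0
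\end{gathered} \tag{7}
$$
for $j\le n$. The initial conditions are
$$
\eta(0)=\eta_{0,n},\qquad \frac{a_j(0)}n+\langle U(0),W_j\rangle_{\eta_{0,n}}=\langle U_0,W_j\rangle_{\eta_{0,n}}. \tag{8}
$$

**Local existence.** Let
$$
\mathcal O=\{\eta\in C^2(\mathbb R;\mathbb R^2):\ \eta=\iota\text{ outside }I,\ \ d_k\cdot\eta'>0\text{ for }k=1,2\}.
$$
This is an open subset of an affine Banach space. On it we have three regularity facts.

- By (5), $\eta\mapsto w_j[\eta]\circ\eta$ is a smooth map into the $C^2$ functions vanishing outside $I$. The same holds for the fixed modes.
- By the implicit function theorem, $(\eta,s)\mapsto s_k^{-1}(s)$ is $C^2$. Hence $(\eta,z)\mapsto w_j[\eta](z)$ is $C^2$, with support in a fixed compact set of points $z$.
- The maps $\eta\mapsto\rho_\eta,\mu_\eta\in L^1(\Omega)$ are locally Lipschitz, because $\eta\mapsto h\in C^0(\bar I)$ is.

Substitute $\partial_tU=\sum_i\big(\dot a_iW_i+a_i\,(d_\eta W_i)v\big)$ into (7). The matrix multiplying $\dot a$ is $\frac1n\delta_{ij}+\langle W_i,W_j\rangle_\eta$, which is positive definite. The same matrix determines $a(0)$ in (8). Thus (7) is a locally Lipschitz ODE on $\mathcal O\times\mathbb R^n$, and it has a local $C^1$ solution.

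**Energy.** The field $u$ is $C^1$, solenoidal and compactly supported in $\Omega$, and $\partial_t\eta=u\circ\eta$. Its flow preserves area and carries the beam and both sets $\Omega_\eta^\pm$. So the beam stays contact-free. For $Q=(q,\xi)=\sum_{j\le n} b_j(t)W_j$ with $b_j\in H^1$, Reynolds' formula gives
$$
\frac d{dt}\langle U,Q\rangle_\eta=\langle\partial_tU,Q\rangle_\eta+\langle U,\partial_tQ\rangle_\eta+\int_\Omega\rho_\eta\,u\cdot\nabla(u\cdot q). \tag{9}
$$
Multiply (7) by $a_j$, sum over $j$, and use (9) with $Q=U$. We obtain
$$
\dot e+2\int_\Omega\mu_\eta|Du|^2=\int_\Omega\rho_\eta f_n\cdot u,\qquad e:=\frac{|a|^2}{2n}+\frac12|U|_\eta^2+\mathcal E(\eta). \tag{10}
$$
Multiplying (8) by $a_j(0)$ and using Cauchy–Schwarz gives $e(0)\le E_{0,n}$. The right side of (10) is at most $e+\frac12\int\rho_\eta|f_n|^2$. By Gronwall's inequality,
$$
e(t)+2\int_0^t\!\!\int_\Omega\mu_\eta|Du|^2\le R\qquad(t\le1). \tag{11}
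$$

**Existence on $[0,1]$.** By (11), $a$ is bounded and (1) and (4) hold. Formula (5) then gives
$$
\|\partial_t\eta\|_{C^2}\le C_n(1+\|\eta''\|_\infty).
$$
By Gronwall's inequality, $\eta$ is Lipschitz in time with values in $C^2$. With (4), this keeps the trajectory in a compact subset of $\mathcal O\times\mathbb R^n$. So the solution exists on $[0,1]$.

Denote it by $\eta_n$ and $U_n=(u_n,v_n)$. Let $\mathcal R^n$ and $\Lambda^n_T$ be the functionals of Section 2 formed with $\eta_n,U_n,f_n,\eta_{0,n},U_0$. Fix finitely many coefficients $b_j\in H^1(0,T)$ and let $Q_n=\sum_jb_jW_j[\eta_n]$. For large $n$, (7) and (9) give
$$
\frac d{dt}\langle U_n,Q_n\rangle_{\eta_n}=\mathcal R^n(Q_n)-\frac1n\,\dot a\cdot b .
$$
Integrate, and use (8) and $|a|\le\sqrt{2Rn}$:
$$
\Lambda_T^n(Q_n)=\frac1n\Big(\int_0^Ta\cdot\dot b\,dt-a(T)\cdot b(T)\Big)=O(n^{-1/2}). \tag{12}
$$

We need one more estimate. For a field $q\in H^1(0,T;C^2(\bar\Omega))$ we have $\|q\circ\eta_n\|_{H^2}\le C\|q\|_{C^2}$ and $\partial_t(q\circ\eta_n)=\partial_tq(\eta_n)+\nabla q(\eta_n)v_n$. Hence, by (11),
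$$
|\mathcal R^n(q,q\circ\eta_n)|\le k_n(t)\big(\|q\|_{C^2}+\|\partial_tq\|_{C^0}\big),\qquad\sup_n\|k_n\|_{L^2(0,1)}<\infty. \tag{13}
$$

## 5. Compactness

**Curves and momenta.** The $\eta_n$ are bounded in $L^\infty(0,1;H^2)\cap W^{1,\infty}(0,1;L^2)$. By interpolation and Arzelà–Ascoli, a subsequence satisfies
$$
\eta_n\to\eta\ \text{ in }C([0,1];C^1(\bar I)),\qquad\eta_n(t)\rightharpoonup\eta(t)\ \text{ in }H^2\text{ for every }t. \tag{14}
$$
The limit satisfies the bounds assumed in Lemma 1, and $\eta(0)=\eta_0$. For every $t$, the indicator functions of $\Omega^\pm_{\eta_n(t)}$ converge a.e. to those of $\Omega^\pm_{\eta(t)}$.

For $w=\nabla^\perp\varphi_i$, consider the momentum $\langle U_n(t),(w,w\circ\eta_n(t))\rangle_{\eta_n(t)}$. By (12) and (13), it differs by a uniform $O(n^{-1/2})$ from a sequence bounded in $H^1(0,1)$. Along a diagonal subsequence, it converges uniformly to a continuous function $m_i(t)$ for every $i$. Moreover $m_i(0)=\langle U_0,(w,w\circ\eta_0)\rangle_{\eta_0}$.

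Now fix any $T\in(0,1]$ such that $\eta$ is contact-free on $[0,T]$. Such $T$ exist by continuity.

**Weak convergence at every time.** Let $\bar U_n$ be $U_n$ with $u_n$ set to zero outside the fluid domains. These pairs are compatible and uniformly bounded in $L^2(\Omega)\times L^2(I)$.

Fix $t\le T$. By (14), every weak limit point of $\bar U_n(t)$ lies in $\mathbb H_{\eta(t)}$, satisfies (2), and has the momenta $m_i(t)$. By Lemma 2 there is only one such pair. Call it $U(t)=(u(t),v(t))$. Then
$$
\bar U_n(t)\rightharpoonup U(t)\qquad\text{for every }t\in[0,T]. \tag{15}
$$
The same argument, applied to $U(t_k)$ with $t_k\to t$, shows that $U$ is weakly continuous. Passing to the limit in $\eta_n(t)=\eta_{0,n}+\int_0^tv_n$ gives $v=\partial_t\eta$. The projection of $U_0$ onto the compatible pairs has the momenta $m_i(0)$, so it equals $U(0)$. This proves assertion 2. Note that $U(t)$ does not depend on the choice of $T$.

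**A spatial bound.** There are fields $\tilde u_n$, equal to $u_n$ in the fluid domains, such that
$$
\tilde u_n\ \text{ is bounded in }L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)). \tag{16}
$$
For two fluids, take $\tilde u_n=u_n$ and use $\|\nabla u_n\|_{L^2}^2=2\|Du_n\|_{L^2}^2$.

For one fluid, extend $u_n$ by zero outside $\Omega$. Let $h_n$ be the graph function of $\eta_n$, and put $K=\ell/2+\ell\sup_{n,t,x}|h_n'|$. The domain $\{x\in I,\ -K-\ell<y<h_n(t,x)\}$ is star-shaped with respect to the disc inscribed in $I\times(-K-\ell,-K)$. On that disc $u_n=0$. Korn's inequality therefore bounds $\nabla u_n$ by $Du_n$ in $L^2(\Omega^-_{\eta_n})$, uniformly in $n$ and $t$. The reflection
$$
\tilde u_n(x,y)=u_n\big(x,\ h_n-|y-h_n|\big)
$$
then satisfies (16).

**Strong convergence.** Fix $t$ and $M$, and consider any subsequence along which $\|\tilde u_n(t)\|_{H^1}\le M$. The first components of $\bar U_n(t)$ are precompact in $L^2(\Omega)$ by Rellich's theorem. The second components $v_n(t)$ are the traces at $s=0$ of
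$$
(x,s)\mapsto u_n\big(t,\ \eta_n(t,x)-(0,s)\big),
$$
where $u_n=0$ below $\Omega$. These functions are bounded in $H^1(I\times(0,1))$ by (1), so their traces are precompact in $L^2(I)$. Hence (15) holds strongly along this subsequence.

It follows that $\mathbf 1_{\{\|\tilde u_n(t)\|_{H^1}\le M\}}\|\bar U_n(t)-U(t)\|_{L^2}\to0$ for every $t$. By (16), the times at which $\|\tilde u_n(t)\|_{H^1}>M$ have measure at most $C/M^2$. Dominated convergence, followed by $M\to\infty$, gives
$$
\bar U_n\to U\qquad\text{in }L^2\big(0,T;L^2(\Omega)\times L^2(I)\big). \tag{17}
$$

**Coupling and energy.** Along a further subsequence, $\tilde u_n\rightharpoonup\tilde u$ in $L^2(0,T;H^1(\Omega))$. In the fluid domains $\tilde u=u$, and this field is solenoidal and vanishes on the rigid walls. By (16) and Ladyzhenskaya's inequality, $u\in L^4((0,T)\times\Omega)$.

We have $\tilde u_n(\cdot,h_n)=v_n\circ\eta_{n,1}^{-1}$ and
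$$
\|\tilde u_n(\cdot,h_n)-\tilde u_n(\cdot,h)\|_{L^2(I)}\le\|h_n-h\|_\infty^{1/2}\,\|\partial_y\tilde u_n\|_{L^2(\Omega)} .
$$
Taking weak limits in $L^2((0,T)\times I)$ gives $\tilde u(\cdot,h)=v\circ\eta_1^{-1}$. That is, $u\circ\eta=\partial_t\eta$, which completes assertion 1.

Finally, $\sqrt{\mu_{\eta_n}}Du_n\rightharpoonup\sqrt{\mu_\eta}Du$ in $L^2$. Integrate (10), drop $|a(T)|^2/2n$, and use $e(0)\le E_{0,n}$. Weak lower semicontinuity, together with (14) and (15), gives (3).

## 6. The limit equation

Keep $T$ fixed and omit it from the notation. Since $u\in L^4$,
$$
|\Lambda(q,\xi)|\le C\big(\|q\|_{H^1((0,T)\times\Omega)}+\|\xi\|_X\big). \tag{18}
$$
Moreover, $\Lambda^n(q_n,\xi_n)\to\Lambda(q,\xi)$ whenever
$$
\begin{gathered}
q_n\to q\ \text{ in }C([0,T];C^1(\bar\Omega)),\qquad \xi_n\to\xi\ \text{ in }C([0,T];H^2),\\
\partial_tq_n\text{ and }\partial_t\xi_n\text{ are bounded in space-time }L^2 .
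\end{gathered} \tag{19}
$$
Indeed, the time derivatives then converge weakly, so (17) handles the inertial and convective terms. The endpoint terms converge by (15), and the elastic term by (14). The viscous and force terms are products of a weakly and a strongly convergent factor.

### Step 1. Smooth fields supported away from the beam

Let $q=\nabla^\perp\psi$, where $\psi\in C_c^\infty([0,T]\times\Omega)$ vanishes near the moving beam. By (13), the functionals
$$
\phi\mapsto\Lambda^n(\nabla^\perp\phi,\nabla^\perp\phi\circ\eta_n)
$$
are uniformly bounded for the norm of $H^1(0,T;C^3(\bar\Omega))$. By (12), they tend to zero on finite sums $\sum_ib_i(t)\varphi_i$. Such sums approximate $\psi$ in this norm, by piecewise linear interpolation in time. Thus $\Lambda^n(q,q\circ\eta_n)\to0$. Since $q\circ\eta_n=0$ for large $n$, criterion (19) gives $\Lambda(q,0)=0$.

### Step 2. All test pairs $(q,0)$

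By linearity we may treat each fluid domain separately. We consider the lower one; the upper one is symmetric. Extend $q$ by zero outside $\Omega^-_{\eta(t)}$.

We claim that $q\in H^1((0,T)\times\mathbb R^2)$. Since $q(t)\in H^1_0(\Omega^-_{\eta(t)})$, only the time derivative across the beam needs checking. Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. Put $\vartheta_\delta=\vartheta((h-y)/\delta)$.

Formula (6), applied to $h=\eta_2\circ\eta_1^{-1}$, shows that $\partial_th\in L^2$. For $0<h-y<2\delta$, the zero trace gives $|q|\le(2\delta)^{1/2}\|\partial_yq(t,x,\cdot)\|_{L^2}$. Hence, in space-time norms,
$$
\|q\,\partial_t\vartheta_\delta\|_{L^1}\le C\delta^{1/2}\|\partial_th\|_{L^2}\|\partial_yq\|_{L^2}\to0 .
$$
Letting $\delta\to0$ in $\partial_t(\vartheta_\delta q)=\vartheta_\delta\partial_tq+q\,\partial_t\vartheta_\delta$ proves the claim.

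Now $q=\nabla^\perp\psi$ with $\psi=-\int_{-\infty}^yq_1$. The exterior of $\Omega^-_{\eta(t)}$ is connected, so $\psi$ vanishes there. Choose $y_*\in(-\ell/2,\min h)$ and set
$$
\psi_\sigma(t,x,y)=\psi\big(t,\ x+\sigma^2(x-\ell/2),\ y+\sigma(y-y_*)\big).
$$
For small $\sigma>0$, the support of $\psi_\sigma$ has positive distance from the walls. Since $h$ is uniformly Lipschitz in $x$, the support also lies in $\{y\le h(t,x)+C\sigma^2-c\sigma\}$ for some $c>0$. So it has positive distance from the beam.

Reflect $\psi_\sigma$ evenly at $t=0$ and $t=T$, and mollify. This produces functions covered by Step 1. As the mollification radius and then $\sigma$ tend to zero, their rotated gradients converge to $q$ in $H^1((0,T)\times\Omega)$. By (18), $\Lambda(q,0)=0$.

### Step 3. Finite sums on the beam

Let $\xi=\sum_{l\le m}b_l(t)\zeta_l\in X_0$, with $b_l\in H^1(0,T)$. Let $J\subset I$ be a compact interval containing the supports of these $\zeta_l$. Choose $\varphi=\varphi_i$ equal to $1$ near $\eta([0,T]\times J)$. Put
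$$
q_n=\nabla^\perp(\varphi\,\Psi_{\eta_n}\xi),\qquad\xi_n=q_n\circ\eta_n,\qquad q=\nabla^\perp(\varphi\,\Psi_\eta\xi).
$$
By (12), $\Lambda^n(q_n,\xi_n)\to0$. We verify (19).

The convergence of $q_n$ follows from (14) and the first formula in (6). Lemma 1(a) bounds $\partial_tq_n$. For large $n$, formula (5) reads
$$
\xi_n=\xi+(\Phi_{\eta_n}\xi)\;\mathbf 1_{\{x>\max J\}}\nabla^\perp\varphi(\eta_n).
$$
The factor $\mathbf 1_{\{x>\max J\}}\nabla^\perp\varphi(\eta_n)$ is bounded in $L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$, because $\nabla\varphi(\eta_n)$ vanishes near $J$. The flux $\Phi_{\eta_n}\xi$ is bounded in $H^1(0,T)$ by Lemma 1(a). By (14), it tends uniformly to $\Phi_\eta\xi=0$.

So (19) holds, and $\Lambda(q,\xi)=0$. Formula (5) also gives $q\circ\eta=\xi$. Step 2, applied to $q-S\xi$, now yields
$$
\Lambda(S\xi,\xi)=0. \tag{20}
$$

### Step 4. All test pairs

The sums in Step 3 are dense in $X_0$. To see this, take $\xi\in X_0$ and finite sums $\xi^m=\sum_lb_l^m(t)\zeta_l$ converging to $\xi$ in $X$. By Lemma 1(a), $\Phi_\eta\xi^m\to0$ in $H^1(0,T)$. The function $\Phi_\eta\zeta_1=\int_I\theta\eta_1'$ lies in $H^1(0,T)$ and has a positive lower bound. Since $H^1(0,T)$ is an algebra, the finite sums
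$$
\xi^m-\frac{\Phi_\eta\xi^m}{\Phi_\eta\zeta_1}\,\zeta_1\in X_0
$$
converge to $\xi$ in $X$. By (18) and Lemma 1(b), identity (20) therefore holds on all of $X_0$.

Let $(q,\xi)$ be any test pair. Then $\Phi_\eta\xi=\int_{\Omega^-_\eta}\operatorname{div}q=0$, so $\xi\in X_0$. Step 2 and (20) give
$$
\Lambda(q,\xi)=\Lambda(q-S\xi,0)+\Lambda(S\xi,\xi)=0 .
$$
This proves assertion 3.

### Continuation

If the curve $\eta$ in (14) has a first contact time $T^*\le1$, the theorem is proved. Otherwise assertions 1–4 hold for every $T\le1$, and we repeat the construction from the data $(\eta(1),U(1))$.

The pair $U(1)$ is compatible, so the new solution attains it exactly. The weak identities and the energy inequalities on consecutive intervals add. Each repetition either reaches a contact or advances time by one. This gives a solution up to the first contact, or for all time. ∎

## 7. Comparison with the formulas printed in [1]

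These comments refer to the arXiv version of [1].

**The elastic force.** It is defined in [1] as the derivative of $\mathcal E$, and the energy identity there requires this. The displayed formulas have the opposite sign on the term with $2\alpha$. We use the derivative. The one-fluid identity in [1] also retains a term with the regularization parameter $\varepsilon_0$, which is zero at that stage, and has $\mu_-$ in place of $2\mu_-$.

**The energy inequality.** In [1] the work term in (3) is estimated by Young's inequality, and the result is displayed as
$$
\frac14\int_\Omega\rho_\eta|u(T)|^2+\frac{\rho_s}2\|\partial_t\eta(T)\|_{L^2}^2+\mathcal E(\eta(T))+\frac12\int_0^T\!\!\int_\Omega\mu_\eta|Du|^2\le E_0+C_*\int_0^T\!\!\int_\Omega\rho_\eta|f|^2 \tag{21}
$$
with $C_*=1$. For $f=0$ this follows at once from (3).

In general, the Korn and Poincaré inequalities give $\int\rho_\eta|u|^2\le C_P\int\mu_\eta|Du|^2$. Then (3) implies (21) with $C_*=C_P/6$. For two fluids, $C_P$ depends only on $\ell,\rho_\pm,\mu_\pm$. For one fluid it also depends on the energy bound up to time $T$.

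The constant cannot always be taken to be $1$. Take $\rho_-=1\ge\rho_+$, $\mu_-=\delta$, $\eta_0=\iota$, $U_0=0$ and $f=\delta w$, where $w\in C_c^\infty(\Omega_\iota^-)$ is solenoidal and $\|w\|_{L^2}=1$. Jensen's inequality gives $\mathcal E(\eta)-\mathcal E(\iota)\ge c\|\eta''\|_{L^2}^2$. So (21) with $C_*=1$ would force
$$
\|u(t)\|_{L^2(\Omega_\eta^-)}\le6\delta,\qquad\|\eta(t)-\iota\|_{H^2}=O(\delta)\qquad(t\le9).
$$
For small $\delta$ there is then no contact, and $(w,0)$ is a test pair. Testing with it gives $\int u(9)\cdot w=9\delta+O(\delta^2)$, a contradiction. Thus (21) must be read with a constant, and (3) implies it in that form.
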